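\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\trans}{^{\intercal}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
\newcommand{\bff}{\bm f}
\newcommand{\bg}{\bm g}

\title{A Short Proof that Smoothed 2-player Nash is \PPAD-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boodaghians, Brakensiek, Hopkins, and Rubinstein showed that finding a Nash equilibrium of a two-player game with payoffs in $[-1,1]$ stays \PPAD-hard, under randomized reductions, after i.i.d.\ noise of small constant magnitude is added to the payoffs. We give a short proof of their theorem, for every noise distribution on $[-1/100,1/100]$. Like the original, it reduces from approximate Nash equilibrium. The only other result it uses is Hoeffding's inequality.

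Most of the original proof goes into showing that all equilibria of the constructed game are spread over many actions. We bypass this step. Whatever the two players jointly gain from the noise, a random zero-sum gadget lets them gain essentially as much by deviating. The noise therefore drops out when their two equilibrium conditions are added.
\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a Nash equilibrium of a two-player game is \PPAD-complete in the worst case~\cite{DGP09,CDT09}, but is easy in a random game~\cite{BVV07}. Smoothed analysis asks what happens in between, when a worst-case game is randomly perturbed. Boodaghians, Brakensiek, Hopkins, and Rubinstein~\cite{BBHR20} proved that hardness survives even perturbations of constant size. This paper gives an elementary proof of their theorem.

\begin{definition}[\textbf{$X$-SMOOTHED-NASH}~\cite{BBHR20}]
Let $X$ be a distribution on $\R$. An adversary chooses $W_A,W_B\in[-1,1]^{n\times n}$, and then all entries of $N_A,N_B\in\R^{n\times n}$ are sampled independently from $X$. Given the game $(W_A+N_A,W_B+N_B)$, an algorithm must output one of its Nash equilibria with probability at least $1-1/n$.
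\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
For every distribution $X$ on $[-1/100,1/100]$, the problem $X$-SMOOTHED-NASH is \PPAD-hard under a randomized reduction.\footnote{As in~\cite{BBHR20}, the reduction needs samples of $X$ up to inverse-polynomial accuracy. If these cannot be produced in polynomial time, it takes polynomial-length advice. See Section~\ref{subsec:remarks}.}
\end{theorem}

This is the main theorem of~\cite{BBHR20}, with $1/100$ in place of an unspecified constant. Our proof also covers algorithms that find only an $n^{-1/10}$-approximate equilibrium, and do so with only inverse-polynomial probability.

\subsection{Historical context}

Spielman and Teng introduced smoothed analysis to explain the performance of the simplex method~\cite{ST04}, and later conjectured that two-player Nash equilibrium has polynomial smoothed complexity as well~\cite{ST06}. Chen, Deng, and Teng~\cite{CDT09} proved that inverse-polynomial approximation is \PPAD-hard, which gives hardness under inverse-polynomial noise. That route is not expected to give \PPAD-hardness under constant noise, because constant approximation takes only quasipolynomial time~\cite{LMM03}.

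The constant-noise case was settled in~\cite{BBHR20}, by the only earlier proof that we know of. It replaces each action of a hard game by a block of copies and adds two random zero-sum games, one discrete and one continuous. The analysis has two stages. The first shows that equilibria have large support. It uses Talagrand's comparison inequality, a nondegeneracy argument, and an anticoncentration bound built from a multiscale decomposition and a Littlewood--Offord inequality. The second passes from large support to small $\ell_2$ norm, using VC theory and a small-ball theorem of Rudelson and Vershynin. A further reduction handles asymmetric $X$.

We keep the blocks and the discrete zero-sum game. We also keep a central idea of the first stage, which was in turn partly inspired by Jonasson~\cite{Jon04}: add the two equilibrium conditions, so that the zero-sum game cancels, and compare the remaining noise with deviations inside a block. In~\cite{BBHR20} this comparison serves to exclude small supports. Our observation is that a version of it holds for all strategy pairs at once, and that this version already decodes the equilibrium. The second stage, the continuous gadget, and the symmetrization of $X$ are then unnecessary. The two estimates that remain have direct proofs, which use none of the tools listed above.

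\subsection{Intuition and roadmap}

Let $(P,Q)$ be a hard $b\times b$ game, and replace every action by a block of $b^9$ copies, so that each player has $n=b^{10}$ actions. Call the elements of the convex set
\begin{equation}\label{eq:K}
K:=\{\bv\in[0,1]^n:\ \|\bv\|_2^2\le \ln b\}
\end{equation}
\emph{bonuses}. A player who holds the bonus $\bv$ receives an extra $v_j$ when the opponent plays $j$.

\paragraph{First, the noise is worth no more than a pair of bonuses.}
Against concentrated strategies $(\bx,\by)$ the noise need not average out. Nevertheless, we show in Section~\ref{sec:noise} that it adds at most $\ip{\bu,\bx}+\ip{\bv,\by}$ to the sum of the payoffs, for some $\bu,\bv\in K$.

\paragraph{Second, the gadget offers every bonus in every block.}
Let $Z$ be a random sign matrix. In Section~\ref{sec:gadget} we write down, for each block and each $\bv\in K$, a mixture of the rows of that block that collects $\bv$ up to an error of $3/b$.

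\paragraph{Combining the two.}
After rescaling, the perturbed game is
\[
\begin{array}{r@{\ }c@{\ }c@{\ }c@{\ }c@{\ }c}
A= & P\otimes J & + & Z & + & R_A\\
B= & \underbrace{Q\otimes J}_{\text{hard game}} & - & \underbrace{Z}_{\text{gadget}} & + & \underbrace{R_B}_{\text{centered noise}}
\end{array}
\]
where $J$ is an all-ones matrix. At any strategy pair, the players together earn at most their payoffs in $(P,Q)$ plus two bonuses. By deviating, each can earn a \emph{best-response} payoff in $(P,Q)$ plus one of these two bonuses. So at an equilibrium both must already be nearly best-responding in $(P,Q)$. Section~\ref{sec:reduction} carries out this calculation.

\subsection{Additional related work}

Both of our lemmas have precedents, although we prove them from scratch. Montgomery-Smith~\cite{MS90} showed that the tails of Rademacher sums are governed by intersections of a cube and a ball, such as $K$. The function $\by\mapsto\max_{\bv\in K}\ip{\bv,\by}$ takes the place of the ``benchmark'' of~\cite{BBHR20}, and Lemma~\ref{lem:noise} is the counterpart of their bound on random bilinear forms. Controlling a bilinear form through its sums over rectangles is a familiar method in spectral graph theory~\cite{FKS89,BL06}.

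Lemma~\ref{lem:gadget} is a relative of the fact that the absolute convex hull of many random sign vectors contains a multiple of such an intersection~\cite{GH02,LPRT05}; see also~\cite{Men19,GKKMR19}. Those results need at least as many vectors as dimensions. Our blocks have fewer, and we allow a small error in each coordinate. The weights in our proof are classical Riesz products, which are the densities of biased product measures on the cube. Large-deviation arguments of this kind for random polytopes go back at least to~\cite{DFM92}.

\section{Preliminaries}\label{sec:prelim}

Write $\Delta_n$ for the set of probability vectors in $\R^n$, and $J_k$ for the $k\times k$ all-ones matrix. In the game $(A,B)$, Alice chooses $\bx\in\Delta_n$ and Bob chooses $\by\in\Delta_n$. Their \emph{regrets} are the nonnegative numbers
\[
\max_i\,(A\by)_i-\bx\trans A\by\qquad\text{and}\qquad \max_j\,(\bx\trans B)_j-\bx\trans B\by .
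\]
The pair $(\bx,\by)$ is a \emph{$\gamma$-approximate equilibrium} if both regrets are at most $\gamma$, and a \emph{Nash equilibrium} if both are zero. Adding a constant to all payoffs does not change the regrets. We reduce from the same problem as~\cite{BBHR20}.

\begin{theorem}[\cite{CDT09}]\label{thm:CDT}
Fix $c>0$. Given rational $P,Q\in[0,1]^{b\times b}$, it is \PPAD-hard to find a $b^{-c}$-approximate equilibrium of $(P,Q)$.
\end{theorem}

We may assume that $b$ is large, since games of bounded size are solved by enumerating supports. Throughout, $\ell=b^9$, $n=b^{10}$, and $K$ is given by~\eqref{eq:K}. The \emph{blocks} $I_1,\dots,I_b$ are the consecutive intervals of length $\ell$ that partition $[n]$. ``With high probability'' means with probability $1-n^{-\omega(1)}$.

\subsection{Remarks on sampling and precision}\label{subsec:remarks}

Our matrices $W_A,W_B$ will not depend on $X$. The reduction uses $X$ only to generate the noise in the game that it passes to the algorithm, and the main text assumes exact samples for this purpose. In~\cite{BBHR20} the samples may be approximate and the payoffs may be truncated to $O(\log n)$ bits. Appendix~\ref{app:precision} contains the routine check that both are harmless here too.

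\subsection{Concentration}

\begin{theorem}[Hoeffding's inequality~\cite{Hoe63}]
Let $Y$ be a sum of $k$ independent random variables, each confined to an interval of length $d$. For $t\ge0$, both $\Pr[Y\ge\E Y+t]$ and $\Pr[Y\le \E Y-t]$ are at most $\exp(-2t^2/(kd^2))$.
\end{theorem}

\section{The Reduction, and Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

Given $P,Q\in[0,1]^{b\times b}$, draw $Z$ uniformly from $\{-1,1\}^{n\times n}$ and set
\[
W_A:=\tfrac12(P\otimes J_\ell+Z),\qquad W_B:=\tfrac12(Q\otimes J_\ell-Z).
\]
Here $P\otimes J_\ell$ is the matrix that equals $P_{rs}$ throughout $I_r\times I_s$. All entries of $W_A,W_B$ lie in $[-1/2,1]$. We decode a strategy $\bx\in\Delta_n$ to $\hat\bx\in\Delta_b$ by summing over blocks: $\hat x_r:=\sum_{i\in I_r}x_i$.

\begin{theorem}\label{thm:decode}
Let $X$ be a distribution on $[-1/100,1/100]$. With high probability over $Z,N_A,N_B$, every $(1/b)$-approximate equilibrium $(\bx,\by)$ of $(W_A+N_A,W_B+N_B)$ decodes to a $(10/b)$-approximate equilibrium $(\hat\bx,\hat\by)$ of $(P,Q)$.
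\end{theorem}

\begin{proof}
Let $\mu$ be the mean of $X$, and put $R_A:=2(N_A-\mu J_n)$ and $R_B:=2(N_B-\mu J_n)$. Subtracting $\mu$ from all payoffs and then doubling them gives the game
\[
A:=P\otimes J_\ell+Z+R_A,\qquad B:=Q\otimes J_\ell-Z+R_B .
\]
The entries of $R_A$ and $R_B$ are independent, have mean zero, and lie in an interval of length $1/25$. We can therefore apply Lemma~\ref{lem:noise} to $R_A+R_B$, and Lemma~\ref{lem:gadget} to $Z+R_A$ and to $(-Z+R_B)\trans$. They say that the following hold with high probability.
\begin{enumerate}
\item[(a)] For all $\bx,\by\in\Delta_n$ there are $\bu,\bv\in K$ with $\bx\trans(R_A+R_B)\by\le\ip{\bu,\bx}+\ip{\bv,\by}$.
\item[(b)] For all $\bu,\bv\in K$ and $r,s\in[b]$ there are $\bp,\bq\in\Delta_n$, supported on $I_r$ and $I_s$ respectively, such that for all $i,j\in[n]$,
\[
\big(\bp\trans(Z+R_A)\big)_j\ge v_j-3/b,\qquad \big((-Z+R_B)\bq\big)_i\ge u_i-3/b .
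\]
\end{enumerate}

Let $(\bx,\by)$ be as in the statement, so that its regrets in $(A,B)$ are at most $2/b$. Take $\bu,\bv$ from (a). Let $r$ and $s$ be best responses in $(P,Q)$ to $\hat\by$ and $\hat\bx$, and take $\bp,\bq$ from (b). Since Alice may deviate to $\bp$ and Bob to $\bq$,
\begin{align}
\bx\trans A\by+2/b&\ \ge\ \bp\trans A\by\ \ge\ (P\hat\by)_r+\ip{\bv,\by}-3/b,\label{eq:alice}\\
\bx\trans B\by+2/b&\ \ge\ \bx\trans B\bq\ \ge\ (\hat\bx\trans Q)_s+\ip{\bu,\bx}-3/b.\label{eq:bob}
\end{align}
On the other hand, $Z$ cancels in $A+B$, so (a) gives
\begin{equation}\label{eq:sum}
\bx\trans(A+B)\by\ \le\ \hat\bx\trans(P+Q)\hat\by+\ip{\bu,\bx}+\ip{\bv,\by}.
\end{equation}
Add \eqref{eq:alice} and \eqref{eq:bob} and compare with \eqref{eq:sum}. The bonuses cancel, leaving
\[
\big[(P\hat\by)_r-\hat\bx\trans P\hat\by\big]+\big[(\hat\bx\trans Q)_s-\hat\bx\trans Q\hat\by\big]\ \le\ 10/b .
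\]
The brackets are the two regrets of $(\hat\bx,\hat\by)$. Both are nonnegative, so each is at most $10/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $(P,Q)$, sample $Z,N_A,N_B$, run the algorithm for $X$-SMOOTHED-NASH on $(W_A+N_A,W_B+N_B)$, and decode its output. Suppose that for every $W_A,W_B$ the algorithm finds a Nash equilibrium, or just a $(1/b)$-approximate one, with probability at least $\alpha$. For large $b$ we have $10/b\le b^{-1/2}$. So by Theorem~\ref{thm:decode} we obtain a $b^{-1/2}$-approximate equilibrium of $(P,Q)$ with probability at least $\alpha-n^{-\omega(1)}$. This task is \PPAD-hard by Theorem~\ref{thm:CDT}. The answer can be checked and the experiment repeated, so any $\alpha\ge1/\mathrm{poly}(n)$ suffices.
\end{proof}

\section{Noise Is Bounded by Two Bonuses}\label{sec:noise}

This section supplies property (a).

\begin{lemma}\label{lem:noise}
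Let $R$ be an $n\times n$ matrix of independent mean-zero entries, each confined to an interval of length $1/10$. With high probability, for all $\bx,\by\in\Delta_n$ there are $\bu,\bv\in K$ such that
\[
\bx\trans R\by\le\ip{\bu,\bx}+\ip{\bv,\by}.
\]
\end{lemma}

We first bound the row and column sums of all submatrices, and then integrate over the level sets of $\bx$ and $\by$. For $S,T\subseteq[n]$, define $\bff(S,T),\bg(S,T)\in\R^n$ by
\[
f_i=\Big|\sum_{j\in T}R_{ij}\Big|\quad(i\in S),\qquad\qquad g_j=\Big|\sum_{i\in S}R_{ij}\Big|\quad(j\in T),
\]
with all other coordinates zero.

\begin{claim}\label{claim:rect}
With high probability, $\bff(S,T)$ and $\bg(S,T)$ lie in $\frac{|S|+|T|}{2}\,K$ for all $S,T\subseteq[n]$.
\end{claim}

\begin{proof}
By symmetry it suffices to treat $\bg$. Fix $S,T$, which we may assume nonempty, and let $m=|S|+|T|$. The vector $\bg$ has at most $m$ nonzero coordinates, all in $[0,m/2]$. So we only need $\|\bg\|_2^2\le (m/2)^2\ln b$, and this is automatic when $m\le\ln b$.

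For $j\in T$, Hoeffding's inequality gives $\Pr[g_j\ge t]\le2\exp(-200t^2/m)$. Hence $Y_j:=\exp(100g_j^2/m)$ satisfies $\Pr[Y_j\ge z]\le2z^{-2}$ for $z\ge1$, and $\E Y_j\le1+\int_1^\infty2z^{-2}\,dz=3$. The $Y_j$ come from different columns, so they are independent. By Markov's inequality,
\[
\Pr\big[\|\bg\|_2^2>(m/2)^2\ln b\big]=\Pr\Big[\prod_{j\in T}Y_j>b^{25m}\Big]\le 3^m b^{-25m}.
\]
At most $(2n)^m=(2b^{10})^m$ pairs $(S,T)$ have $|S|+|T|=m$. The total failure probability is thus at most $\sum_{m>\ln b}(6b^{-15})^m=n^{-\omega(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Assume the event of Claim~\ref{claim:rect}. Given $\bx,\by$, let $S_t=\{i:x_i>t\}$ and $T_t=\{j:y_j>t\}$, and put
\[
\bu:=\int_0^1\bff(S_t,T_t)\,dt,\qquad \bv:=\int_0^1\bg(S_t,T_t)\,dt .
\]
Since $\int_0^1\frac{|S_t|+|T_t|}2\,dt=\frac{\|\bx\|_1+\|\by\|_1}{2}=1$ and $K$ is convex, we have $\bu,\bv\in K$. Next,
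\[
x_iy_j=\int_0^{\min(x_i,y_j)}\big[(x_i-t)+(y_j-t)\big]\,dt,
\]
because the integrand is the derivative of $-(x_i-t)(y_j-t)$. Multiplying by $R_{ij}$ and summing,
\[
\bx\trans R\by=\int_0^1\Big[\sum_{i\in S_t}(x_i-t)\sum_{j\in T_t}R_{ij}+\sum_{j\in T_t}(y_j-t)\sum_{i\in S_t}R_{ij}\Big]dt\ \le\ \ip{\bu,\bx}+\ip{\bv,\by}.
\]
The last step uses $0\le x_i-t\le x_i$ on $S_t$ and $0\le y_j-t\le y_j$ on $T_t$.
\end{proof}

\section{Every Block Offers Every Bonus}\label{sec:gadget}

It remains to supply property (b).

\begin{lemma}\label{lem:gadget}
Let $M=Z+R$, where $Z$ is uniform in $\{-1,1\}^{n\times n}$, and $R$ is independent of $Z$ and has independent mean-zero entries in $[-1,1]$. With high probability, for every block $I$ and every $\bv\in K$ there is $\bp\in\Delta_n$, supported on $I$, such that
\[
(\bp\trans M)_j\ge v_j-3/b\qquad\text{for all }j\in[n].
\]
\end{lemma}

\begin{proof}
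Let $K_0$ consist of the $\bv\in K$ whose coordinates are multiples of $1/b$. Rounding down maps $K$ into $K_0$, so it suffices to obtain the bound $v_j-2/b$ for all $\bv\in K_0$. For such $\bv$, the nonnegative integers $bv_j$ have sum at most $\sum_j(bv_j)^2\le b^2\ln b$. Therefore
\[
|K_0|\le(n+1)^{b^2\ln b}=\exp\big(O(b^2\ln^2b)\big).
\]

Fix $I$ and $\bv\in K_0$. Give row $i\in I$ the nonnegative weight
\[
w_i:=\prod_{k=1}^n(1+v_kZ_{ik}).
\]
By independence,
\[
\E w_i=1,\qquad \E[w_iM_{ij}]=v_j,\qquad \E w_i^2=\prod_k(1+v_k^2)\le e^{\|\bv\|_2^2}\le b .
\]
Thus the surplus $D_{ij}:=M_{ij}-(v_j-2/b)$, which lies in $[-3,3]$, satisfies $\E[w_iD_{ij}]=2/b$. To apply Hoeffding's inequality we truncate the weights to $\bar w_i:=\min(w_i,b^2)$. From $(w_i-2b^2)^2\ge0$ we get $0\le w_i-\bar w_i\le w_i^2/(4b^2)$, and so
\[
\E[\bar w_iD_{ij}]\ \ge\ \frac2b-\frac{3\,\E w_i^2}{4b^2}\ \ge\ \frac1b .
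\]
For fixed $j$, the $\ell=b^9$ variables $\bar w_iD_{ij}$ with $i\in I$ come from different rows, so they are independent. They lie in $[-3b^2,3b^2]$. Hence
\[
\Pr\Big[\sum_{i\in I}\bar w_iD_{ij}\le0\Big]\le\exp\Big(-\frac{2(\ell/b)^2}{\ell\,(6b^2)^2}\Big)=e^{-b^3/18}.
\]
There are only $b\,n\,|K_0|=\exp(O(b^2\ln^2b))$ triples $(I,j,\bv)$, so with high probability all of these sums are positive. In that case the $\bar w_i$ are not all zero, and the strategy on $I$ given by $p_i:=\bar w_i/\sum_{i'\in I}\bar w_{i'}$ has $(\bp\trans M)_j>v_j-2/b$ for every $j$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Approximate Samples and Finite Precision}\label{app:precision}

Following~\cite{BBHR20}, suppose that for any prescribed inverse polynomial $\tau$ we can efficiently sample some $X'$ that admits a coupling with $X$ in which $\Pr[|X-X'|>\tau]\le\tau$. For arbitrary $X$, polynomial-length advice provides such a sampler: it lists the approximate probabilities of the cells of a grid of width $\tau$.

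Suppose that the algorithm reads the payoffs rounded down to multiples of $\rho$, where $\rho\le1/b$ is an inverse-polynomial power of two. An equilibrium of the rounded game is a $\rho$-approximate equilibrium of the unrounded one. So Theorem~\ref{thm:decode} applies whichever of the two games the algorithm solves.

To simulate its input using $X'$, take $\tau<\rho$ to be a power of two. Subtract from all entries of $W_A$ and $W_B$ a single shift $\theta$, uniform in $\{0,\tau,2\tau,\dots,\rho-\tau\}$. The entries stay in $[-1,1]$ and no regret changes. If $|a-a'|\le\tau$, then $a-\theta$ and $a'-\theta$ round differently for at most one of the $\rho/\tau$ values of $\theta$. Hence the rounded games generated from $X$ and from $X'$ coincide except with probability $2n^2(\tau+\tau/\rho)$. Choosing $\tau$ to make this at most $\alpha/2$ leaves the reduction a success probability of at least $\alpha/2-n^{-\omega(1)}$ in each run, which suffices.

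\end{document}
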